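\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\F{\mathbb{F}}
\def\e{\epsilon}

\begin{document}

\title[Quantitative structure of stable sets by double counting]{Quantitative structure of stable sets\\by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from first principles, of the arithmetic regularity lemma of Terry and Wolf for stable subsets of finite abelian groups. It consists of one greedy construction and two double counts. It applies to every finite group and produces a subgroup of polynomial index, so it also proves Conant's strengthening of the lemma, without using the theory of VC-dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

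Malliaris and Shelah \cite{MS} showed that graphs without large half-graphs satisfy a very strong form of Szemer\'edi's regularity lemma. Terry and Wolf found an arithmetic counterpart, first in $\F_p^n$ \cite{TW1} and then in all finite abelian groups \cite{TW2}. Its hypothesis is the following. In this paper $G$ is always a finite group, written multiplicatively except when it is assumed to be abelian.

\begin{definition}[$k$-stable subset]\label{def:stable}
For an integer $k\geq 2$, we call $A\subseteq G$ \emph{$k$-stable} if one cannot find $a_1,\dots,a_k,b_1,\dots,b_k\in G$ for which $a_ib_j\in A$ holds precisely when $i\leq j$.
\end{definition}

If $G$ is abelian and $K$ is a set of characters of $G$, then the \emph{Bohr set} $B(K,\rho)$, of \emph{rank} $|K|$ and \emph{width} $\rho$, consists of those $x\in G$ with $|\gamma(x)-1|\leq\rho$ for every $\gamma\in K$. The main result of Terry and Wolf comes in two versions \cite[Theorems 3 and 4]{TW2}.

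\begin{theorem}[Terry--Wolf]\label{thm:TW}
Let $k\geq 2$ and $0<\e<1$, and let $A$ be a $k$-stable subset of a finite abelian group $G$ whose order is large in terms of $k$ and $\e$. Then the condition
\begin{equation}\label{eq:reg}
|(A-g)\cap B|\leq \e|B|\quad\text{or}\quad |B\setminus(A-g)|\leq \e|B|\qquad\text{for each }g\in G
\end{equation}
is satisfied
\begin{enumerate}[(i)]
\item by a Bohr set $B$ of rank at most $\e^{-O_k(1)}$ and width at least $\e^{O_k(1)}$;
\item by a subgroup $B$ of index at most $\exp(\e^{-O_k(1)})$.
\end{enumerate}
\end{theorem}

The proof of (i) in \cite{TW2} combines Sisask's almost-periodicity theorem \cite{Sis}, a local version of Chang's theorem, regular Bohr sets and Hodges's bound on the height of trees \cite{Hod}. Part (ii) is deduced from it by a second tree construction. For arbitrary finite groups, Conant, Pillay and Terry \cite{CPT} had obtained an ineffective version of (ii), with a normal subgroup, by model-theoretic means.

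The simplest earlier proof known to us is due to Conant \cite{Con}, who also made the index polynomial and removed the assumption of commutativity. He uses Ramsey's theorem to show that the auxiliary relation $x\in Ay\Delta Az$ is stable. An iteration involving the $\e$-net theorem then gives a gap in the values of $|Ax\Delta A|$, so that a suitable approximate stabiliser of $A$ is a subgroup. Its index is bounded by Haussler's packing lemma \cite{Hau}, and its cosets are handled by a further application of $\e$-nets.

We shall prove Theorem \ref{thm:TW} in Conant's stronger form \cite[Theorem 1.3]{Con}, using none of these tools.

\begin{theorem}[Main result]\label{thm:main}
Let $k\geq 2$ and $0<\e<1$, and put $N:=2^{4^k}$. For every $k$-stable subset $A$ of a finite group $G$, there are a subgroup $H\leqslant G$ of index at most $(3/\e)^N$ and a union $D$ of right cosets of $H$ such that $|A\Delta D|\leq \e|H|$.
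\end{theorem}

For comparison, the exponent of $1/\e$ recorded in \cite{Con} is $k^N$. The statement there has left cosets, which one obtains by applying Theorem \ref{thm:main} to the $k$-stable set $A^{-1}$.

The idea is to look for a set satisfying (\ref{eq:reg}) without asking it to have any algebraic structure. We ask instead that its error be smaller than its density. A greedy construction finds such a set, and counting then shows that the \emph{exact} stabiliser of the family of its almost-full translates is large and approximates $A$. This passage from an unstructured set to a subgroup is the step we believe to be new. The sources of the other ideas are indicated where they are used.

In Section \ref{sec:count} we carry out the counting and reduce Theorem \ref{thm:main} to the existence of the unstructured set, which is constructed in Section \ref{sec:tree}. In Section \ref{sec:bohr} we read off both parts of Theorem \ref{thm:TW}, with no restriction on the order of $G$.

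\section{Good sets give rise to subgroups}\label{sec:count}

Fix $A\subseteq G$. The \emph{density} of a set $X\subseteq G$ is $|X|/|G|$, and $1_X$ denotes its indicator function. For $X,I\subseteq G$ and $g\in G$, we think of $1_I(g)$ as a guess for the value of $1_A$ on $Xg$, and write
\[E(X,I,g):=\{x\in X: 1_A(xg)\neq 1_I(g)\}\]
for the set on which the guess is wrong.

\begin{definition}[$\eta$-good]\label{def:good}
A non-empty set $X\subseteq G$ is \emph{$\eta$-good for $A$} if there is a set $I\subseteq G$ such that $|E(X,I,g)|\leq\eta|X|$ for all $g\in G$.
\end{definition}

Equivalently, each translate $Xg$ has at most $\eta|X|$ elements inside $A$ or at most $\eta|X|$ elements outside $A$. This is the notion of goodness introduced in \cite{MS} and used in \cite{TW2}. Stability enters our argument only through the next statement.

\begin{proposition}[Stable sets admit dense good sets]\label{prop:good}
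Let $0<\delta<1$, let $A\subseteq G$ be $k$-stable, and put $N:=2^{4^k}$. Then some set $X\subseteq G$ of density $\alpha\geq\delta^{N-1}$ is $\delta\alpha$-good for $A$.
\end{proposition}

We postpone the proof to Section \ref{sec:tree}, and first explain how such a set yields a subgroup.

\begin{proposition}[From good sets to subgroups]\label{prop:subgroup}
Let $0<\delta\leq 1/3$ and let $A\subseteq G$ be arbitrary. Suppose that $X\subseteq G$ has density $\alpha$ and is $\delta\alpha$-good for $A$. Then there are a subgroup $H\leqslant G$ with $|H|\geq|X|/3$ and a union $D$ of right cosets of $H$ with $|A\Delta D|\leq\delta|X|$.
\end{proposition}

\begin{proof}
Let $I$ be as in Definition \ref{def:good}, so that each of the sets $E(g):=E(X,I,g)$ has size at most $\delta|X|^2/|G|$. Consider the subgroup $S:=\{t\in G: tI=I\}$.

We first show that $S$ is large. Let $r(t)$ be the number of $x\in X$ with $xt\in X$. If $t\notin S$, then there is $g\in G$ with $1_I(tg)\neq 1_I(g)$. Whenever $x$ and $xt$ both lie in $X$, the number $1_A(xtg)$ differs from one of these two values, so $x\in E(tg)$ or $xt\in E(g)$. Hence $r(t)\leq 2\delta|X|^2/|G|$ for $t\notin S$, and
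\[|X|^2=\sum_{t\in G}r(t)\leq |S||X|+2\delta|X|^2.\]
It follows that $|S|\geq(1-2\delta)|X|\geq|X|/3$.

Next we show that $A$ is close to a translate of $I$. Counting the pairs $(x,g)\in X\times G$ with $1_A(xg)\neq 1_I(g)$ in two ways gives
\[\sum_{x\in X}|A\Delta xI|=\sum_{g\in G}|E(g)|\leq\delta|X|^2,\]
so $|A\Delta xI|\leq\delta|X|$ for some $x\in X$. Take $D:=xI$ and $H:=xSx^{-1}$. Then $|H|=|S|$ and $HD=D$, as required.
\end{proof}

The use of $I$ is suggested by \cite[Lemma 3]{TW2}, where the set of almost-full translates of a good regular Bohr set is shown to be invariant under a narrower Bohr set. Above, the usual count of popular differences takes the place of the Bohr structure. The group $S$ is a finite analogue of the stabiliser of a type in stable group theory, the setting of \cite{CPT}.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:good}]
Apply Propositions \ref{prop:good} and \ref{prop:subgroup} with $\delta:=\e/3$. The index of $H$ is at most $3/\alpha\leq 3\delta^{1-N}\leq(3/\e)^N$, and $|A\Delta D|\leq\delta|X|\leq\e|H|$.
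\end{proof}

\section{Growing a decision tree in the absence of a good set}\label{sec:tree}

Proposition \ref{prop:good} is a variant of the existence of large good sets, which Malliaris and Shelah \cite{MS} derive from Hodges's theorem \cite{Hod}. Errors that shrink with the scale are also familiar in this subject, see \cite{Con,CCP,CT}. We give a direct proof, in which we repeatedly guess the set $I$ and pass to a part of $X$ on which the guess fails. This is the pattern of mistake-bounded learning \cite{Lit}. The guesses are made by a decision tree modelled on the type trees of Ramsey theory, which are applied to stable graphs in \cite{MS,MT}.

We write $\langle\rangle$ for the empty binary string, $\sigma\wedge c$ for the string $\sigma$ followed by the digit $c$, and $\sigma|_i$ for the initial segment of $\sigma$ of length $i$.

\begin{proof}[Proof of Proposition \ref{prop:good}]
We maintain a non-empty set $X\subseteq G$ and a finite set $T$ of binary strings closed under taking initial segments. Each $\sigma\in T$ has a label $a_\sigma\in G$, and each non-empty $\sigma\in T$ has a second label $b_\sigma\in G$. Labels are never changed. To begin with, $X:=G$, $T:=\{\langle\rangle\}$ and $a_{\langle\rangle}$ is arbitrary.

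Let $\alpha$ be the density of the current set $X$. If $X$ is $\delta\alpha$-good for $A$, we stop. Otherwise we perform the following step. Each $g\in G$ determines a walk which starts at $\langle\rangle$ and moves from $\sigma\in T$ to $\sigma\wedge 1_A(a_\sigma g)$. Let $\tau(g)$ be the first string on this walk that lies outside $T$, and put
\[I:=\{g\in G:\text{ the last digit of $\tau(g)$ is }1\}.\]
Since $X$ is not $\delta\alpha$-good, there is $g\in G$ with $|E(X,I,g)|>\delta\alpha|X|$. We replace $X$ by its subset $E(X,I,g)$, add $\tau:=\tau(g)$ to $T$, set $b_\tau:=g$, and let $a_\tau$ be any element of the new set $X$.

The new density exceeds $\delta\alpha^2$, so after $n$ steps the density of $X$ is at least $\delta^{2^n-1}$. It therefore suffices to show that we stop within $4^k$ steps. Each step adds a string to $T$, and there are fewer than $4^k$ strings of length less than $2k$, so we need only show that $T$ never contains a string of length $2k$.

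Suppose that $\sigma=(c_1,\dots,c_{2k})\in T$. For $1\leq i\leq 2k$, put $a_i:=a_{\sigma|_{i-1}}$ and $b_i:=b_{\sigma|_i}$. We claim that
\begin{equation}\label{eq:ladder}
1_A(a_ib_j)=\begin{cases}c_i&\text{if }i\leq j,\\ 1-c_j&\text{if }i>j.\end{cases}
\end{equation}
Consider the step at which $\sigma|_j$ was added. At that step the walk of $b_j$ ended at $\sigma|_j$. For $i\leq j$ it therefore moved from $\sigma|_{i-1}$ to $\sigma|_i$, which gives the first case. Also $1_I(b_j)=c_j$ at that step, so every $x$ that remained in $X$ satisfies $1_A(xb_j)=1-c_j$. For $i>j$ the label $a_i$ was chosen from among these elements, at the same step or a later one. This gives the second case.

If $c_i=1$ for at least $k$ indices $i$, then on these indices (\ref{eq:ladder}) says that $a_ib_j\in A$ precisely when $i\leq j$. If not, there are $k+1$ indices $i_0>i_1>\dots>i_k$ at which the digit is $0$. For $1\leq s,t\leq k$ we then have $a_{i_{s-1}}b_{i_t}\in A$ precisely when $i_{s-1}>i_t$, that is, when $s\leq t$. Both cases contradict the $k$-stability of $A$.
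\end{proof}

\section{Regularity with respect to subgroups and Bohr sets}\label{sec:bohr}

Finally, we check that a single subgroup serves for both parts of Theorem \ref{thm:TW}.

\begin{proof}[Proof of Theorem \ref{thm:TW}]
If $\e\geq 1/2$, then $H:=G$ satisfies (\ref{eq:reg}). If $\e<1/2$, take $H$ and $D$ from Theorem \ref{thm:main}. A coset $H+g$ is either disjoint from $D$ or contained in $D$, so one of the sets $(H+g)\cap A$ and $(H+g)\setminus A$ lies in $A\Delta D$ and has size at most $\e|H|$. Thus $H$ again satisfies (\ref{eq:reg}). Since $3/\e\leq\e^{-3}$ for $\e<1/2$, in both cases $H$ has index at most $\e^{-3N}$. This proves (ii).

Now let $K$ be the set of characters of $G$ that are trivial on $H$, so that $|K|=|G/H|$. If $x\notin H$, then $\sum_{\gamma\in K}\gamma(x)=0$ by orthogonality. Some $\gamma\in K$ therefore has $\operatorname{Re}\gamma(x)\leq 0$, and hence $|\gamma(x)-1|\geq\sqrt2$. It follows that $H=B(K,\rho)$ for every $0<\rho<\sqrt2$. In particular, $H$ is a Bohr set of width $1$ and rank at most $\e^{-3N}$, which proves (i).
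\end{proof}

\end{document}
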